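\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\ac{{\overline{\rm ac}}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hull}[1]{\langle #1\rangle}

\newtheorem*{thmblock}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Parametrizations and valuation rings]{Non-archimedean Yomdin-Gromov parametrizations and valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

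\begin{abstract}
We give a short proof of the non-archimedean Yomdin-Gromov Lemma of Cluckers, Comte and Loeser. It covers semialgebraic and subanalytic families, in equicharacteristic zero and in mixed characteristic. Working at one point of an elementary extension, we build the charts by composing restricted power series, simple roots of polynomials, and a single explicit function of two variables. No theorem on piecewise Lipschitz continuity is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The determinant method of Bombieri and Pila \cite{BP} counts points of bounded height on the image of a map which is close to its Taylor polynomials. Over the reals, such maps are supplied by the Lemma of Yomdin and Gromov \cite{Y}, \cite{G}, and by its o-minimal version due to Pila and Wilkie \cite{PW}. Over a non-archimedean field, bounds on derivatives do not control Taylor remainders, so this control has to be built into the charts. Cluckers, Comte and Loeser achieved this in \cite{CCL}, for fields such as $\QQ_p$ and $\CC(\!(t)\!)$.

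Their proof begins by showing that locally Lipschitz definable functions are piecewise Lipschitz, in a joint induction with a theorem on cells with Lipschitz centers. It continues with a globally analytic cell decomposition and with estimates on Gauss norms over the algebraic closure. A power substitution then gives Taylor approximation on boxes, and the Lipschitz theorem is used to compare different boxes. Cluckers, Forey and Loeser \cite{CFL} follow this plan in their uniform version. So does Nowak \cite{N}, who treats more general fields by means of Lipschitz cell decomposition and resolution of singularities. For Hensel minimal structures, see \cite{CHRV} for curves and the survey \cite{Cl} for higher dimensions.

In this note we prove the parametrization theorem of \cite{CCL} without these steps. It is stated as Theorem \ref{main} in Section \ref{sec:2}, which also contains all the estimates we need. Section \ref{sec:3} describes the valuation ring of an extension generated by one element. In Section \ref{sec:4} we iterate this description and conclude by compactness.

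\subsection{}
For a single $p$-adic set, the result reads as follows.

\begin{thmblock}
Let $X\subset\ZZ_p^n$ be subanalytic of dimension $m$, and let $r\geq1$. Then $X$ is the union of the images of finitely many subanalytic maps $g$, defined on open subsets of $\ZZ_p^m$ and of $C^r$-norm at most $1$, with the following property. For any two points $x,z$ of the domain, $g(x)$ differs by at most $|x-z|^r$ from the value at $x$ of the Taylor polynomial of degree $r-1$ of $g$ at $z$.
\end{thmblock}

The idea is visible on the hyperbolas $st=u^{2r}$. The chart
$$
s=v^{2r},\qquad t=(u/v)^{2r},\qquad |u|\leq|v|^2,
$$
satisfies the required estimates not only in $v$, but jointly in $(u,v)$. We show that any family of curves has charts with such joint estimates, provided that finitely many bounded definable functions on the base may be used as parameters. These functions are then parametrized in turn, and the induction on the dimension amounts to composing maps.

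\subsection{}
Several of our ideas come from earlier work. Power substitutions go back to \cite{Y} and \cite{G}, and are used in all the proofs mentioned above. Over the reals, Cluckers, Pila and Wilkie \cite{CPW} reduce parametrization to bounded monomials, and Binyamini and Novikov \cite{BN} use towers of discs and annuli. Reducing to the equation $st=c$ by fibering in curves is the method of de Jong \cite{dJ}; it is carried out along a valuation in local uniformization, as in Temkin's work \cite{T}.

The three cases in the proof of Lemma \ref{rational} are those of Ax-Kochen-Ershov theory; see \cite{vdD}, and \cite{BD} for the analytic setting. Lemma \ref{weier} is a standard use of the technique of Denef and van den Dries \cite{DD}. Lemma \ref{analytic} is a pointwise form of the factorization of analytic functions into a rational function and a unit \cite{DHM}, \cite{CLR}. We prove all three lemmas in the form needed here.

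\subsection{Prerequisites and shortcuts}
No result of \cite{CCL} is used. We rely on Weierstrass division, on classical valuation theory, and on two standard facts about definable sets, recalled in \ref{ss:mt}. These two facts are qualitative. They serve only to see that the charts have open domains and at most $m$ variables. In the semialgebraic case, Lemmas \ref{weier} and \ref{analytic} may be skipped.

\section{Parametrizations with Taylor approximation}\label{sec:2}

\subsection{}
We work in the setting of Section 3 of \cite{CCL}. Thus $L$ is a field of characteristic zero, complete for a discrete valuation $\ord:L^\times\to\ZZ$, and $L^\times/(L^\times)^\ell$ is finite for every $\ell\geq1$. We fix a uniformizer $\varpi$, with $\ord\varpi=1$. For any valued field $F$ we write $\cO_F$, $\cM_F$, $k_F$ and $\Gamma_F$ for the valuation ring, its maximal ideal, the residue field and the value group. We also write the valuation multiplicatively as $|\cdot|$, and use the maximum norm on tuples.

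Put $L_N=\cO_L/N\cM_L$ for $N\geq1$. The Denef-Pas language has sorts for the field $L$, the residue rings $L_N$ and the ordered group $\ZZ$. It has constants for the elements of $L$, the map $\ord$, and the maps $\ac_N$ given by $\ac_N(x)=x\varpi^{-\ord x}\bmod N\cM_L$ and $\ac_N(0)=0$. The sorts other than $L$ are called auxiliary. A \emph{restricted series} is an element of $\cO_L\{Z_1,\ldots,Z_k\}$, the ring of power series over $\cO_L$ whose coefficients tend to $0$.

The language $\cL$ is either the Denef-Pas language (the semialgebraic case), or its expansion by the functions which restricted series define on $\cO_L^k$, extended by zero (the subanalytic case). Definable means $\cL$-definable. The dimension of a nonempty definable subset of $L^n$ is the largest $m$ for which its projection to some $m$ coordinates has an interior point.

\begin{defn}
Let $U\subset L^k$ be open and $r\geq1$. A $C^r$-map $f:U\to L^n$ \emph{satisfies $T_r$} if $|\partial^\alpha f/\alpha!|\leq1$ on $U$ for all multi-indices $\alpha$ of order at most $r$, and
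$$
|f(x)-T^{<r}_{z,f}(x)|\leq|x-z|^r\quad\text{for all }x,z\in U,
$$
where $T^{<r}_{z,f}$ is the Taylor polynomial of degree $r-1$ of $f$ at $z$.
\end{defn}

\begin{thm}[Cluckers-Comte-Loeser]\label{main}
Let $m,n\geq0$ and $r\geq1$. Let $Y$ be a definable set, in any sorts, and let $(X_y)_{y\in Y}$ be a definable family of subsets of $\cO_L^n$ of dimension at most $m$. There are an integer $N$ and a definable family of maps
$$
g_{y,i}:P_{y,i}\to X_y,\qquad y\in Y,\ i\in L_N^N,
$$
with open, possibly empty, domains $P_{y,i}\subset\cO_L^m$, such that every $g_{y,i}$ is locally analytic and satisfies $T_r$, and such that
$$
X_y=\bigcup_{i\in L_N^N}g_{y,i}(P_{y,i})\quad\text{for all }y\in Y.
$$
\end{thm}

Here is the plan of the proof. By compactness, it is enough to find a chart through one point $a$ with coordinates in an elementary extension $K$ of $L$. We introduce a closure operator on $\cO_K$ which records what can be reached by maps satisfying $T_r$. The coordinates of $a$ lie at the top of a tower of at most $m$ extensions, each generated by one element in a suitable sense. Proposition \ref{step} shows that each step of this tower costs one variable.

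\subsection{The basic maps}
Fix $r\geq1$ from now on. By a \emph{$T_r$-map} we mean a locally analytic map which satisfies $T_r$ on an open subset of some $\cO_L^k$. This property is clearly preserved on forming tuples, restricting to open subsets, fixing some variables, and adding dummy variables.

\begin{lem}\label{basic}
\begin{enumerate}
\item A composite of $T_r$-maps is a $T_r$-map on its natural domain.
\item Let $U\subset\cO_L^k$ be a union of cosets of $(\cM_L)^k$, and let $f:U\to\cO_L$. Suppose that for every $z\in U$ the function $h\mapsto f(z+h)$ is given on all of $(\cM_L)^k$ by a series in $\cO_L[[h]]$. Then $f$ is a $T_r$-map.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ and $g$ be $T_r$-maps. They are $1$-Lipschitz, as are polynomials over $\cO_L$. The Taylor coefficients of $g\circ f$ of order at most $r$ are polynomials over $\ZZ$ in those of $f$ and $g$, so they are integral. Put $P=T^{<r}_{z,f}$ and $Q=T^{<r}_{f(z),g}$. In the sequence
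$$
g(f(x)),\qquad Q(f(x)),\qquad Q(P(x)),\qquad T^{<r}_{z,g\circ f}(x),
$$
consecutive terms differ by at most $|x-z|^r$. For the last two, this holds because their difference is an integral polynomial in $x-z$ with no term of degree less than $r$.

(2) If $|x-z|<1$, the estimate is read off from the series. If $|x-z|=1$, it holds because $f(x)$ and $T^{<r}_{z,f}(x)$ are integral.
\end{proof}

The next lemma is the only place where the value of $r$ matters.

\begin{lem}\label{hyperbola}
The function $\psi(u,v)=(u/v)^{2r}$ is a $T_r$-map on
$$
U=\{(u,v)\in\cO_L^2\mid v\neq0,\ |u|\leq|v|^2\}.
$$
\end{lem}

\begin{proof}
The Taylor coefficients of $\psi$ at $(u,v)\in U$ are
$$
c_{ij}=\binom{2r}{i}\binom{-2r}{j}u^{2r-i}v^{-2r-j},\qquad 0\leq i\leq2r,\ j\geq0.
$$
Thus $|c_{ij}|\leq|v|^{2r-2i-j}$, which is at most $1$ when $i+j\leq r$. Let $(u+h_1,v+h_2)\in U$, and put $\delta=\max(|h_1|,|h_2|)\leq1$.

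Suppose that $\delta<|v|$. Then the Taylor series converges to $\psi(u+h_1,v+h_2)$. Moreover $|v+h_2|=|v|$, whence $|h_1|\leq|v|^2$. So both $|h_1|/|v|^2$ and $|h_2|/|v|$ are at most $\min(1,\delta/|v|^2)$. For $i+j\geq r$ we get
$$
|c_{ij}h_1^ih_2^j|\leq|v|^{2r}\Bigl(\frac{|h_1|}{|v|^2}\Bigr)^i\Bigl(\frac{|h_2|}{|v|}\Bigr)^j\leq|v|^{2r}\Bigl(\frac{\delta}{|v|^2}\Bigr)^r=\delta^r.
$$

Suppose that $\delta\geq|v|$. Then $|\psi(u+h_1,v+h_2)|\leq|v+h_2|^{2r}\leq\delta^r$. Each term with $i+j<r$ also satisfies $|c_{ij}h_1^ih_2^j|\leq\delta^{2r-i}\leq\delta^r$.
\end{proof}

\subsection{A closure operator}
Let $K$ be an elementary extension of the $\cL$-structure $L$. Definable sets and maps have interpretations in $K$, and identities between restricted series remain valid on $\cO_K$. By a \emph{$T_r$-family} we mean a definable family $(\varphi_\xi)_{\xi\in S}$ of $T_r$-maps, where $S$ is a finite product of residue rings. The analytic conditions are imposed over $L$ only.

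\begin{defn}
For $A\subset\cO_K$, let $\hull A$ be the set of all elements of $\cO_K$ of the form $\varphi_\xi(b)$, where $\varphi$ is a $T_r$-family, $\xi\in S(K)$, and $b$ is a tuple from $A$ lying in the domain of $\varphi_\xi$.
\end{defn}

Clearly $A\subset\hull A$, and every element of $\hull A$ involves only finitely many elements of $A$. Two $T_r$-families can be paired or composed, using the product of their index sets. Hence any finite tuple from $\hull A$ is of the form $\varphi_\xi(b)$ for a single $T_r$-family, and Lemma \ref{basic}(1) gives
\begin{equation}\label{trans}
\hull{\hull A}=\hull A.
\end{equation}

\begin{lem}\label{closure}
The set $\hull A$ is an $\cO_L$-algebra, which in the subanalytic case is stable under restricted series. It contains every $z\in\cO_K$ such that $P(z)=0$ and $|P'(z)|=1$ for some polynomial $P$ with coefficients in $\hull A$. In particular, it contains the inverses of its elements of norm $1$.
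\end{lem}

\begin{proof}
Lemma \ref{basic}(2) applies to polynomials over $\cO_L$ and to restricted series. With (\ref{trans}), this gives the first assertion.

For $\xi\in k_L=L_1$, let $U_\xi$ be the set of $c\in\cO_L^{d+1}$ such that $\xi$ is a simple root of the reduction of $\sum_{i\leq d}c_iZ^i$. Let $\varphi_\xi(c)$ be the unique root of this polynomial with residue $\xi$. The formal implicit function theorem gives $\rho\in\cO_L[[h]]$ with $\rho(0)=\varphi_\xi(c)$ and $\sum(c_i+h_i)\rho^i=0$. By uniqueness, $\varphi_\xi(c+h)=\rho(h)$ whenever $|h|<1$. So $\varphi$ is a $T_r$-family by Lemma \ref{basic}(2), and the second assertion follows from (\ref{trans}). For the inverse of $u$, take $P=uZ-1$.
\end{proof}

\section{Valuation rings in relative dimension one}\label{sec:3}

\subsection{}\label{ss:closed}
All subfields $F$ of $K$ are assumed to contain $L$. In particular $\cM_F=\varpi\cO_F$, and $1$ is the least positive element of $\Gamma_F$. Call $F$ \emph{stable} if $\cO_F$ is stable under restricted series; in the semialgebraic case, every subfield is called stable. Call $F$ \emph{closed} if it is stable and relatively algebraically closed in $K$. Write $\cl(A)$ for the smallest closed subfield containing $A$. This section is devoted to the following statement.

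\begin{prop}\label{step}
Let $F$ be closed, let $x\in K\setminus F$, and put $E=\cl(F(x))$. For every finite set $A\subset\cO_E$ there is $v\in\cO_E\setminus F$ such that
$$
A\subset\hull{\cO_F\cup\{v\}}.
$$
\end{prop}

We shall treat in turn rational, analytic and algebraic functions of $x$. We first draw three consequences from the hypothesis on $L$.

\smallskip
(a) \emph{For $\ell\geq1$, every element of $K^\times$ can be written as $\lambda w^\ell$ with $w\in K^\times$, $\lambda\in L^\times$ and $0\leq\ord\lambda<\ell$.} Indeed, finitely many such $\lambda$ represent $L^\times/(L^\times)^\ell$, and this is a first order property. Note that, for such $\lambda$, one has $\lambda w^\ell\in\cO_K$ if and only if $w\in\cO_K$.

\smallskip
(b) \emph{If $F$ is closed, then $\Gamma_K/\Gamma_F$ is torsion free.} Let $\ell\gamma=\ord\alpha$ with $\alpha\in F^\times$, and write $\alpha=\lambda w^\ell$ as in (a). Then $w\in F$ and $0\leq\ell(\gamma-\ord w)<\ell$, so $\gamma=\ord w$.

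\smallskip
(c) \emph{Suppose that $F$ contains every $z\in\cO_K$ which is a root of a monic $P\in\cO_F[Z]$ with $|P'(z)|=1$. Then $F$ is henselian and $k_F$ is relatively algebraically closed in $k_K$.} This applies in particular to closed subfields. It follows from Hensel's Lemma in $K$, except for the second assertion when $k_L$ has characteristic $p>0$. In that case, a $p$-th power lying in $1+\varpi\cO_L$ lies in $1+\varpi^2\cO_L$. The quotient of these two groups is $k_L$, which is therefore finite, so that $k_K=k_L$.

\subsection{Rational functions}

\begin{lem}\label{rational}
Let $F$ be closed, let $x\in K\setminus F$, and let $A\subset\cO_{F(x)}$ be finite. There are $s,t\in\cO_{F(x)}$ such that every element of $A$ has the form
$$
p/(1+\varpi q),\qquad p,q\in\cO_F[s,t],
$$
and such that one of the following holds:
\begin{enumerate}
\item[(i)] $t=0$;
\item[(ii)] $st\in F^\times$ and $\ord s\notin\Gamma_F$;
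\item[(iii)] the residue of $s$ is transcendental over $k_F$, and $t=1/D(s)$ for a nonconstant monic polynomial $D$ over $\cO_F$.
\end{enumerate}
Moreover, $\Gamma_{F(x)}=\Gamma_F$ unless $\ord(x-c)\notin\Gamma_F$ for some $c\in F$.
\end{lem}

\begin{proof}
We may assume that $0\notin A$.

\smallskip
\textbf{Case 1.} \emph{One has $\ord(x-c)\notin\Gamma_F$ for some $c\in F$.}

Replace $x$ by $x-c$. By (b), monomials $\alpha x^j$ with $\alpha\in F^\times$ and distinct $j\in\ZZ$ have distinct norms. Divide the numerator and the denominator of each element of $A$ by the largest monomial of the denominator. This gives the form $p/(1+\varpi q)$, where $p$ and $q$ are sums of monomials lying in $\cO_K$.

By (a) applied to $\alpha$, each of these monomials with $j\neq0$ equals $\lambda(\beta x^{\pm1})^{|j|}$, with $\lambda\in\cO_L$, $\beta\in F^\times$ and $\beta x^{\pm1}\in\cO_K$. Let $s$ have the largest norm among the elements $\beta x$ so obtained, and let $t$ have the largest norm among the elements $\beta x^{-1}$; take $0$ when there is no such element. Then all $p$ and $q$ lie in $\cO_F[s,t]$. If $st\neq0$ we have (ii). Otherwise we have (i), after exchanging $s$ and $t$ if necessary.

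\smallskip
\textbf{Case 2.} \emph{We are not in Case 1, and $|x-c|$ attains a minimum for $c\in F$.}

Choose $c$ attaining it and $\alpha\in F$ with $|\alpha|=|x-c|$, and put $s=(x-c)/\alpha$. By minimality the residue of $s$ is not in $k_F$, so by (c) it is transcendental over $k_F$. The norm of a polynomial in $s$ over $F$ is thus the largest norm of a coefficient, and $\Gamma_{F(x)}=\Gamma_F$.

Write the elements of $A$ as fractions $P(s)/Q(s)$ with a common denominator. After multiplying all $P$ and $Q$ by the variable and by a constant, we have $Q=D+\varpi Q_1$, with $D$ nonconstant and monic, and with $D$, $Q_1$ and all $P$ over $\cO_F$. Put $t=1/D(s)$. Then $P(s)/Q(s)=tP(s)/(1+\varpi tQ_1(s))$, and we have (iii).

\smallskip
\textbf{Case 3.} \emph{The norm $|x-c|$ attains no minimum for $c\in F$.}

Extend the valuation to an algebraic closure of $K$, and let $\theta$ be algebraic over $F$, of degree $\ell$. We claim that $|x-c|<|x-\theta|$ for some $c\in F$. If not, then $|\theta-c|\leq|x-c|$ for all $c\in F$. As $F$ is henselian, the same holds for the conjugates of $\theta$. Their mean $c_0\in F$ then satisfies $|\ell|\,|x-c_0|\leq|x-c|$ for all $c\in F$. Only finitely many values lie between $|\ell|\,|x-c_0|$ and $|x-c_0|$, so a minimum is attained. This contradiction proves the claim.

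We can thus choose $c\in F$ with $|x-c|<|x-\theta|=|c-\theta|$ for every root $\theta$ of every numerator or denominator $P$ of an element of $A$. Take $c'\in F$ with $|x-c'|<|x-c|$. Put $\alpha=c'-c$ and $s=(x-c)/\alpha$, so that $|s|=1$. Then
$$
P(x)=P(c)\prod_\theta\Bigl(1+\frac{\alpha s}{c-\theta}\Bigr)\in P(c)\bigl(1+\varpi\cO_F[s]\bigr),
$$
where $\theta$ runs over the roots of $P$, with multiplicities. This gives the required form, with (i). It also gives $|P(x)|=|P(c)|$. Since $A$ is arbitrary, $\Gamma_{F(x)}=\Gamma_F$.
\end{proof}

\begin{cor}\label{onevar}
In Lemma \ref{rational}, one has $A\subset\hull{\cO_F\cup\{v\}}$ for some $v\in\cO_K\setminus F$ which is algebraic over $F(x)$.
\end{cor}

\begin{proof}
By Lemma \ref{closure}, it suffices to have $s,t\in\hull{\cO_F\cup\{v\}}$. For (i) and (iii), take $v=s$.

For (ii), use (a) to write $s=\lambda v^{2r}$ and $t=\mu w^{2r}$, with $\lambda,\mu\in\cO_L$ and $v,w\in\cO_K$. By symmetry we may assume that $|w|\leq|v|$. The element $u=vw$ satisfies $u^{2r}\in F$, so $u\in\cO_F$. Now $|u|\leq|v|^2$ and $t=\mu\psi(u,v)$, and Lemma \ref{hyperbola} applies.

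Finally, if the element $v$ so found lies in $F$, it is superfluous, and we replace it by whichever of $x$ and $1/x$ lies in $\cO_K$.
\end{proof}

\subsection{Analytic functions}
Let $B$ be a tuple of variables and $Z$ a single variable. A series $G\in\cO_L\{B,Z\}$ is \emph{regular of degree $d$} if its reduction modulo $\varpi$ is monic of degree $d$ in $Z$. Weierstrass division says that every element of $\cO_L\{B,Z\}$ is then congruent modulo $G$ to a polynomial in $Z$ of degree less than $d$ over $\cO_L\{B\}$. Weierstrass preparation says that $G$ is a unit times a monic polynomial in $Z$ of degree $d$; reducing modulo $\varpi$ shows that the unit has the form $1+\varpi\Psi$. See Section 2 of \cite{CLR}.

\begin{lem}\label{weier}
In the subanalytic case, let $F$ be a stable subfield.
\begin{enumerate}
\item Let $\Phi$ be a restricted series, $b$ a tuple from $\cO_F$, and $z\in\cO_K$. Then
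$$
\Phi(b,z)=P(z)\bigl(1+\varpi\Psi(b',z)\bigr)
$$
for some $P\in\cO_F[Z]$, some restricted series $\Psi$ and some tuple $b'$ from $\cO_F$.
\item The relative algebraic closure $E$ of $F$ in $K$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\Phi=\sum a_j(B)Z^j$, and let $I$ be the ideal generated by the $a_j$ in the noetherian ring $\cO_L\{B\}$. By the Artin-Rees Lemma, $a_j\in\varpi^{n_j}I$ for some integers $n_j\to\infty$. Take $d$ such that $a_0,\ldots,a_{d-1}$ generate $I$ and $n_j\geq1$ for $j\geq d$. Then
$$
\Phi=\sum_{i<d}a_i(B)\,G_i,\qquad G_i\in Z^i+\varpi\cO_L\{B,Z\}.
$$
If these $a_i(b)$ all vanish, take $P=0$. Otherwise let $j<d$ be the last index for which $|a_j(b)|$ is maximal. With new variables $C_i$, the series
$$
G=\sum_{i<j}C_iG_i+G_j+\varpi\sum_{j<i<d}C_iG_i
$$
is regular of degree $j$, and $\Phi(b,z)=a_j(b)\,G(b,c,z)$ for a tuple $c$ from $\cO_F$. Apply Weierstrass preparation to $G$.

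(2) We show by induction on $k$ that $\Phi(b,z_1,\ldots,z_k)\in E$ for all restricted $\Phi$, all tuples $b$ from $\cO_F$ and all $z_i\in\cO_E$. For $k=0$ this is stability. For $k>0$, take a nonzero polynomial over $F$ vanishing at $z_k$, and divide it by its last coefficient of maximal norm. As in (1), the result is $G(c,Z)$, with $G$ regular and $c$ from $\cO_F$. Division of $\Phi$ by $G$ expresses $\Phi(b,z)$ as a finite sum $\sum_i\Phi_i(b,c,z_1,\ldots,z_{k-1})z_k^i$, which lies in $E$ by induction.
\end{proof}

\begin{lem}\label{analytic}
Let $F$ be closed, let $x\in K\setminus F$, and let $H$ be the smallest stable subfield containing $F(x)$. Then $\Gamma_H=\Gamma_{F(x)}$ and $\cO_H\subset\hull{\cO_{F(x)}}$.
\end{lem}

\begin{proof}
In the semialgebraic case, $H=F(x)$. In the subanalytic case, let $R$ be the ring of values of restricted series at tuples from $\cO_{F(x)}$. It is stable under restricted series, so $1+\varpi R\subset R^\times$. It lies in $\hull{\cO_{F(x)}}$ by Lemma \ref{closure}. We claim that every $f\in R$ can be written as
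\begin{equation}\label{unit}
f=e(1+\varpi g),\qquad e\in F(x),\ g\in R.
\end{equation}
Granting this, every element of the fraction field of $R$ is an element of $F(x)$ times a unit of $R$. This field thus has valuation ring $R$ and value group $\Gamma_{F(x)}$. It is then stable, hence equal to $H$, and the lemma follows.

To prove the claim, apply Lemma \ref{rational} to the arguments of $f$. Since $1/(1+\varpi Z)$ is a restricted series, we get $f=\Phi(b,s,t)$ with $\Phi$ restricted and $b$ from $\cO_F$. For (i), the claim is Lemma \ref{weier}(1).

For (ii), set $D(Z)=Z$. For both (ii) and (iii), put $d=\deg D$ and $u=D(s)$, so that $ut$ is a nonzero element of $\cO_F$. For finite sums over $0\leq i<d$ and $j\in\ZZ$, with $\alpha_{ij}\in F$, one has
\begin{equation}\label{orth}
\Bigl|\sum\alpha_{ij}s^iu^j\Bigr|=\max|\alpha_{ij}s^iu^j|.
\end{equation}
For (ii), this holds because the nonzero terms have distinct norms, by (b). For (iii), the residues of the units $s^iu^j$ are rational functions of distinct degrees $i+dj$ in the residue of $s$, so they are linearly independent over $k_F$.

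Divide $\Phi(B,Z,T)$ by $D(Z)-U$, treating $U$ and the lower coefficients of $D$ as new variables. This gives $f=\sum_{i<d}s^i\Phi_i(b',u,t)$, with $b'$ from $\cO_F$. Separating the monomials $U^jT^k$ with $j\geq k$ from those with $j<k$, we obtain restricted series $\Phi_i^\pm$ such that
$$
f=\sum_{i<d}s^i\,\Phi_i^+(b',ut,u)+\sum_{i<d}s^it\,\Phi_i^-(b',ut,t).
$$
Lemma \ref{weier}(1) applies to each of these $2d$ terms. We get $f=\sum_\nu e_\nu(1+\varpi g_\nu)$ with $g_\nu\in R$, where the $e_\nu$ are elements $s^iP_i(u)$ and $s^itQ_i(t)$ for polynomials $P_i,Q_i$ over $F$. As $t\in Fu^{-1}$, distinct $e_\nu$ involve disjoint sets of elements $s^iu^j$. By (\ref{orth}), the sum $e=\sum e_\nu$ satisfies $|e|=\max|e_\nu|$. If $e=0$, then $f=0$. Otherwise $e_\nu/e\in\cO_{F(x)}$, and (\ref{unit}) holds with $g=\sum(e_\nu/e)g_\nu$.
\end{proof}

\subsection{Algebraic functions}
We use the following classical theorem, for which see Section 4 of \cite{vdD}. Let a henselian field of characteristic zero have residue characteristic zero, or have residue characteristic $p$ with only finitely many values between $0$ and $\ord p$. Then it has no proper algebraic extension with the same value group and the same residue field. This applies to all henselian subfields of $K$.

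\begin{lem}\label{algebraic}
Let $H$ be a subfield such that $\Gamma_K/\Gamma_H$ is torsion free, and let $E$ be its relative algebraic closure in $K$. Then $\cO_E\subset\hull{\cO_H}$.
\end{lem}

\begin{proof}
By Zorn's Lemma, there is a field $M$ between $H$ and $E$ which is maximal subject to $\cO_M\subset\hull{\cO_H}$. Let $z\in\cO_K$ be a root of a monic $P\in\cO_M[Z]$ with $|P'(z)|=1$. Then $z\in E$, and $z\in\hull{\cO_H}$ by Lemma \ref{closure}. The monic factors of $P$ over $M$ have coefficients in $\cO_M$, so we may assume that $P$ is the minimal polynomial of $z$.

Let $C$ be the integral closure of $\cO_M$ in $M(z)$. Euler's formula for the dual basis of the powers of $z$ gives $P'(z)C\subset\cO_M[z]$. Moreover, $\cO_{M(z)}$ is the localization of $C$ at $C\cap\cM_K$; see Section 3.2 of \cite{EP}. Hence every element of $\cO_{M(z)}$ is a quotient of two elements of $\cO_M[z]$, with denominator of norm $1$. It lies in $\hull{\cO_H}$ by Lemma \ref{closure}. By maximality, $z\in M$.

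By (c), the field $M$ is thus henselian and $k_E=k_M$. The hypothesis on $\Gamma_H$ gives $\Gamma_E=\Gamma_M$. Therefore $E=M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
We first choose $x_1,x_2,\ldots$ in $E\setminus F$ such that
$$
F(x)=F(x_1)\subset F(x_2)\subset\cdots
$$
and such that $\Gamma_K/\Delta$ is torsion free, where $\Delta=\bigcup_j\Gamma_{F(x_j)}$. If $\Gamma_{F(x)}=\Gamma_F$, take $x_j=x$ for all $j$ and use (b).

Otherwise, Lemma \ref{rational} gives $x_1=x-c$ with $\ord x_1\notin\Gamma_F$. By (a), we may choose the $x_j$ successively so that $x_j=\lambda_jx_{j+1}^{j+1}$ with $\lambda_j\in L^\times$. Then $\ord x_j\notin\Gamma_F$, so $\Gamma_{F(x_j)}=\Gamma_F+\ZZ\ord x_j$ by (b). Thus $\Delta/\Gamma_F$ is a divisible subgroup of the torsion free group $\Gamma_K/\Gamma_F$, and the quotient $\Gamma_K/\Delta$ is torsion free.

Let $H_j$ be the smallest stable subfield containing $F(x_j)$. The union $H$ of the $H_j$ is stable, so its relative algebraic closure in $K$ is $E$, by Lemma \ref{weier}(2). By Lemma \ref{analytic}, $\Gamma_H=\Delta$. Lemmas \ref{algebraic} and \ref{analytic}, together with (\ref{trans}), now give
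$$
\cO_E\subset\hull{\cO_H}\subset\Bigl\langle\,\bigcup_j\cO_{F(x_j)}\Bigr\rangle.
$$
So $A\subset\hull{A'}$ for some $j$ and some finite $A'\subset\cO_{F(x_j)}$. Apply Corollary \ref{onevar} to $A'$, and use (\ref{trans}) once more.
\end{proof}

\section{From valuation rings to parametrizations}\label{sec:4}

\subsection{}\label{ss:mt}
We recall two standard facts. They hold in $K$, with arbitrary parameters.

\smallskip
\emph{Term structure} (\cite{CLR}, Theorem 7.5; see also \cite{CLip}, Theorem 6.3.8, and \cite{CLb}, Theorem 7.2.9). A definable function with values in the valued field has the form $\tau(x,\sigma(x))$, where $\sigma$ is definable with values in auxiliary sorts and $\tau$ is a term. This term is built from the symbols of $\cL$, the field inverse, and symbols for radicals and henselian roots. Each of the latter returns either $0$ or an element which is algebraic over its valued field arguments. Consequently, an element of $K$ which is definable over a closed subfield $F$ and auxiliary parameters belongs to $F$.

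\smallskip
\emph{Dimension theory} (\cite{CLb}; see also \cite{CHR}, Sections 5.3 and 6.2, and \cite{CHRV}, Section 3). A nonempty definable subset of $K^n$ has dimension $0$ if and only if it is finite. If all fibers of a definable surjection $Z\to Z'$ between such sets have dimension $e$, then $\dim Z=\dim Z'+e$.

\smallskip
The next two lemmas are routine. The averaging argument in the first one is that of \cite{CHR}, Lemma 2.5.3, and of its mixed characteristic version in \cite{CHRV}.

\begin{lem}\label{finite}
Let $C\subset K$ be finite and definable over a set of parameters $B$. Then every element of $C$ is definable over $B$ and finitely many elements of residue rings.
\end{lem}

\begin{proof}
We use induction on $N=\#C$, and may assume that $N\geq2$. Let $c$ be the mean of $C$. The map $z\mapsto(\ord(z-c),\ac_N(z-c))$, with $\ord0=\infty$, is not constant on $C$. Otherwise all the $z-c$ would lie in one set $w(1+N\cM_K)$ with $w\neq0$, and their sum, which is $0$, would lie in $Nw(1+\cM_K)$. Each of the finitely many values of $\ord(z-c)$ is definable over $B$, since $\Gamma_K$ is ordered. So each fiber of the map is a smaller set, definable over $B$ and one element of a residue ring.
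\end{proof}

\begin{lem}\label{interior}
Let $F_0\subset\cdots\subset F_d$ be closed subfields, and let $v_i\in F_i\setminus F_{i-1}$ for $1\leq i\leq d$. If $Z\subset K^d$ is definable over $F_0$ and auxiliary parameters, and contains $v=(v_1,\ldots,v_d)$, then $v$ is an interior point of $Z$.
\end{lem}

\begin{proof}
After removing from $Z$ its interior, it suffices to show that $v\notin Z$ when $Z$ has empty interior. We use induction on $d$, the case $d=0$ being trivial. Let $Z'$ be the set of points of $K^{d-1}$ over which the fiber of $Z$ has dimension $1$. By dimension theory $Z'$ has empty interior, so it does not contain $(v_1,\ldots,v_{d-1})$. The fiber of $Z$ over this point is therefore finite. By Lemma \ref{finite} and the term structure, it is contained in $F_{d-1}$, so it does not contain $v_d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By a \emph{family of charts} we mean a definable family of $T_r$-maps $g_{y,i}:P_{y,i}\to X_y$ with $P_{y,i}\subset\cO_L^m$, where $y$ runs over $Y$ and $i$ over a finite product of residue rings. Let $K$ be any elementary extension of $L$, let $y\in Y(K)$ and let $a\in X_y(K)$. We show that $a$ lies in the image of $g_{y,i}$, interpreted in $K$, for some family of charts $g$ and some index $i$ over $K$.

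Let $F_0$ be the smallest closed subfield containing the valued field coordinates of $y$. Run through the coordinates of $a$. Whenever one of them is not in the last field constructed, adjoin it and apply $\cl$. This yields closed subfields
$$
F_0\subset F_1\subset\cdots\subset F_d,\qquad F_j=\cl(F_{j-1}(a_{i_j})),\quad a_{i_j}\notin F_{j-1},
$$
with $a\in\cO_{F_d}^n$. By Lemma \ref{interior}, the projection of $X_y(K)$ to the coordinates $i_1,\ldots,i_d$ has an interior point. The bound on the dimensions of the $X_y$ is a first order statement, so $d\leq m$.

By Proposition \ref{step}, the coordinates of $a$ lie in $\hull{A\cup\{v_d\}}$ for some finite $A\subset\cO_{F_{d-1}}$ and some $v_d\in\cO_{F_d}\setminus F_{d-1}$. Apply the proposition to $A$, and continue down the tower. By (\ref{trans}), we obtain
\begin{equation}\label{chart}
a=\varphi_\xi(b,v_1,\ldots,v_d),
\end{equation}
where $\varphi$ is a $T_r$-family, $b$ is a tuple from $\cO_{F_0}$, and $v_j\in\cO_{F_j}\setminus F_{j-1}$.

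The elements of $K$ which belong to some finite $y$-definable set form a closed subfield, and this subfield contains $F_0$. By Lemma \ref{finite}, we can thus write $b=\beta(y,\eta)$, where $\eta$ is a tuple from the residue rings of $K$ and $\beta$ is a partial definable map with integral values.

Now let $y',\xi',\eta'$ vary over the structure $L$. Let $W_{y',\xi',\eta'}$ be the interior of
$$
\{w\in\cO_L^d\mid\varphi_{\xi'}(\beta(y',\eta'),w)\text{ is defined and lies in }X_{y'}\},
$$
and put
$$
g_{y',\xi',\eta'}:\begin{cases}W_{y',\xi',\eta'}\times\cO_L^{m-d}\longrightarrow X_{y'}\\ (w,w')\longmapsto\varphi_{\xi'}(\beta(y',\eta'),w).\end{cases}
$$
These maps come from $T_r$-maps by fixing variables, restricting to open sets and adding dummy variables. So $g$ is a family of charts. By (\ref{chart}) and Lemma \ref{interior}, the point $(v_1,\ldots,v_d)$ lies in $W_{y,\xi,\eta}(K)$. Hence $a$ is in the image of $g_{y,\xi,\eta}$, as claimed.

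For each family of charts, the pairs $(y,a)$ that it reaches form a definable set. We have shown that these sets cover $\{(y,a)\mid y\in Y,\ a\in X_y\}$ in every elementary extension of $L$. By logical compactness, finitely many of them cover it over $L$. Let $S_1,\ldots,S_q$ be the index sets of the corresponding families. For $N$ sufficiently divisible, there is a definable surjection from $L_N^N$ onto the disjoint union of the $S_j$: use the vanishing or non-vanishing of the first $q$ coordinates to select $j$, and reduce some of the other coordinates to get a point of $S_j$. Reindexing along this surjection gives the required family. \qed

\begin{remark}
The piecewise Lipschitz theorem of \cite{CCL}, which is of independent interest, is bypassed here and is not reproved. Nor do we address the complements in \cite{CCL} on cell-shaped domains and global analyticity, or the bounds of \cite{CFL} and \cite{N} on the number of charts in terms of $r$.
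\end{remark}

\end{document}
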